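\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{CorollaryThmTwo}{Corollary to Theorem 2}

\begin{document}

\begin{center}
{\large\bf
The generalized Pillai equation $\pm r a^x \pm s b^y = c$:\\
all coprime cases with three positive solutions
}
\end{center}

Claude. Autonomous unpublished manuscript

\bigskip

\begin{abstract}
Fix integers $a,b>1$ and $c,r,s>0$ with $\gcd(ra,sb)=1$, and let $N$ count the solutions of $(-1)^u r a^x + (-1)^v s b^y = c$ with $x,y$ positive integers and $u,v\in\{0,1\}$. Scott and Styer proved that $N\le 2$ unless $\max(a,b,r,s)<8\cdot 10^{14}$. We find all the exceptions: taking $a>b$, there are exactly nine $(a,b,c,r,s)$ with $N>2$, one with $N=4$ and eight with $N=3$. It follows that $ra^x-sb^y=c$ never has more than two solutions in positive integers when $\gcd(ra,sb)=1$.
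\end{abstract}

\bigskip

\section{Introduction}

Let $a>1$, $b>1$, $c>0$, $r>0$ and $s>0$ be given integers. Our subject is the number $N$ of quadruples $(x,y,u,v)$, with $x,y$ nonnegative integers and $u,v\in\{0,1\}$, which satisfy
\begin{equation}
(-1)^u r a^x + (-1)^v s b^y = c. \tag{P}
\end{equation}
When restrictions are placed on $x,y,u,v$, only the solutions obeying them are counted. The choice $(u,v)=(0,1)$ gives Pillai's equation. Its history is told in \cite{W}, and the known bounds on $N$ are tabulated in \cite[Section 2]{SS5}.

For $rs=1$ and $\min(x,y)>0$ the sharp bounds are known. Bennett~\cite{Be} proved $N\le 2$ when $(u,v)=(0,1)$, and Scott and Styer~\cite{SS1} listed the cases with $N>2$ when the signs are free.

For $rs>1$, early bounds were given by Shorey~\cite{Sh} and Le~\cite{Le}. With $(u,v)=(0,1)$ and $(ra,sb)=1$, He and Togb\'e~\cite{HT} obtained $N\le3$ for $\min(x,y)>0$, and $N\le 2$ for $\min(x,y)>1$ provided $a$ and $b$ exceed a fixed number. With free signs the closest result to ours is the following.

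\medskip
{\bf Theorem S \cite[Theorem 1]{SS2}}
Let $(ra,sb)=1$ and $\min(x,y)>0$. If $N>2$, then every solution has $\max(a,b,r,s,x,y)<8\cdot10^{14}$.
\medskip

Scott and Styer carried out the search which this leaves only for $a,b\le15$ and $r,s\le100$, where they found nine cases with $a>b$ and $N>2$. In \cite{SS3} and \cite{SS4} they went on to classify the cases with $N\ge4$, with no restrictions at all. Those papers do not determine the cases with $N=3$ in Theorem S.

Here we prove that the nine known cases are the only ones (Theorem 1 in Section 2). When the signs are fixed no exception survives, so that the coprime case of Bennett's theorem holds with arbitrary coefficients (Theorem 2 in Section 3). At the end of Section 3 we note that a complete list without one of the hypotheses $(ra,sb)=1$, $\min(x,y)>0$ would require solving the Goormaghtigh equation for coprime bases.

Theorem S comes from a lower bound for a linear form in three logarithms. In its place we treat the largest solution as a congruence modulo a power of $a$, and prove a bound suited to that congruence (Lemmas 5 and 6). The method is that of interpolation determinants, due to Laurent, Mignotte and Nesterenko \cite{LMN}, \cite{La}, in the non-archimedean form of Bugeaud and Laurent \cite{BL}, \cite{Bu}. Miyazaki and Pink~\cite{MP} have applied such non-archimedean bounds to $a^x+b^y=c^z$. The only results we quote are the two in Lemma 1, one of which is the computer search just mentioned. The remaining numerical work can be checked on a calculator.

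\section{$\gcd(ra,sb)=1$ and $\min(x,y)>0$: the cases with $N>2$}

\begin{Theorem}
Let $a>b>1$ and $c,r,s>0$ be integers with $(ra,sb)=1$. The equation
\begin{equation}\label{eq}
(-1)^u r a^x + (-1)^v s b^y = c
\end{equation}
has more than two solutions with $x,y$ positive integers and $u,v\in\{0,1\}$ if and only if $(a,b,c,r,s)$ is one of
\begin{equation}\label{list}
\begin{gathered}
(3,2,1,1,1),\quad (3,2,5,1,1),\quad (3,2,7,1,1),\\
(3,2,11,1,1),\quad (3,2,13,1,1),\quad (5,2,3,1,1),\\
(3,2,5,1,2),\quad (3,2,13,1,2),\quad (4,3,13,1,1).
\end{gathered}
\end{equation}
There are four solutions for $(3,2,5,1,1)$ and three in each of the other eight cases.
\end{Theorem}

The solutions in the first six cases are
\begin{equation}\label{sols}
\begin{aligned}
1&=3-2=-3+2^2=3^2-2^3,\\
5&=3+2=-3+2^3=3^2-2^2=-3^3+2^5,\\
7&=3+2^2=3^2-2=-3^2+2^4,\\
11&=3+2^3=3^2+2=3^3-2^4,\\
13&=-3+2^4=3^2+2^2=-3^5+2^8,\\
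3&=5-2=-5+2^3=-5^3+2^7,
\end{aligned}
\end{equation}
and the last three cases come from rewriting some of these.

Eight lemmas precede the proof. In them we keep $(ra,sb)=1$ and $\min(x,y)>0$, but we drop $a>b$, so that $(a,r)$ and $(b,s)$ may be interchanged. We write $\nu_p$ for the $p$-adic valuation. A congruence modulo $m$ between rational numbers is read in the ring of fractions with denominator prime to $m$.

\begin{Lemma}
{\rm (Scott and Styer \cite[Lemma 2 and Corollary to Theorem 1]{SS2})}
Suppose \eqref{eq} has at least three solutions, and suppose that either

{\rm (a)} two of the solutions have the same $x$, or the same $y$; or

{\rm (b)} $\max(a,b)\le15$ and $\max(r,s)\le100$.

\noindent Then $(a,b,c,r,s)$ or $(b,a,c,s,r)$ is in \eqref{list}.
\end{Lemma}

Call $(a,b,c,r,s)$ {\it reduced} if $a\nmid r$, $b\nmid s$, and neither $a$ nor $b$ is a perfect power. Any equation \eqref{eq} can be rewritten in reduced form without losing solutions. Until the last step of the proof of Theorem 1 we assume, for a contradiction, that
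\begin{quote}
$(a,b,c,r,s)$ is reduced, neither it nor $(b,a,c,s,r)$ is in \eqref{list}, and three solutions of \eqref{eq} have been fixed.
\end{quote}
We identify a solution with its pair of signed terms $((-1)^ura^x,(-1)^vsb^y)$. By Lemma 1(a), the three values of $x$ are distinct, and so are the three values of $y$.

\begin{Lemma}
The largest $x$ and the largest $y$ occur in the same solution.
\end{Lemma}

\begin{proof}
Take $a<b$. If the lemma fails, number the solutions $(X_k,Y_k)$ so that $|X_1|$ and $|Y_2|$ are the largest. We have $(X_1-X_3)(Y_2-Y_3)=(X_2-X_3)(Y_1-Y_3)$. With $p=X_3/X_1$, $p'=X_2/X_1$, $q=Y_3/Y_2$, $q'=Y_1/Y_2$, this reads
$$1=p+q+p'q'-p'q-pq'.$$
In some order $|p|,|p'|$ are at most $1/2,1/4$, and in some order $|q|,|q'|$ are at most $1/3,1/9$. The four arrangements bound the right side by $1$, $8/9$, $5/6$ and $2/3$. Equality forces $(p,p',q,q')=(1/2,-1/4,1/3,-1/9)$. Then $X_1-X_3=Y_3-Y_1$ gives $X_1=-8Y_1$, although $(X_1,Y_1)=1$ and $|Y_1|>1$.
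\end{proof}

Let $(X_3,Y_3)$ be the solution with the largest exponents. The other two solutions have first terms $X$, $XA$ and second terms $Y$, $YB$, where
$$A=\pm a^i,\qquad B=\pm b^j,\qquad i,j\ge1.$$
If they are $(X,Y)$ and $(XA,YB)$, put $\omega=1$ and $\varepsilon=1$. If they are $(X,YB)$ and $(XA,Y)$, put $\omega=0$ and $\varepsilon=-1$. In both cases $X(A-1)=-\varepsilon Y(B-1)$. Put $\rho=|X|$ and $\sigma=|Y|$. These are relatively prime, $a\mid\rho$, $b\mid\sigma$, and
\begin{equation}\label{t}
|A-1|=\sigma t,\qquad |B-1|=\rho t,\qquad t=\gcd(A-1,B-1).
\end{equation}
Since the equation is reduced, $r$ is obtained by dividing $\rho$ by $a$ as often as possible, and $s$ is obtained in the same way from $\sigma$ and $b$.

Define $\xi$, $\zeta$ and positive integers $f$, $g$ by
$$\xi=\frac{Y_3}{YB^\omega}=\pm b^g,\qquad \frac{X_3}{XA^\omega}=\pm a^f,\qquad \zeta=\frac{X_3}{XA}.$$
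Thus $|\zeta|$ is a positive power of $a$. Comparing $(X_3,Y_3)$ with the solution $(XA,YB^\omega)$ gives
\begin{equation}\label{xi}
\xi-1=\frac{XA(1-\zeta)}{YB^\omega}=\frac{\varepsilon A(B-1)(1-\zeta)}{(1-A)B^\omega},
\end{equation}
so $\xi\equiv1 \bmod XA$. Comparing it with the solution $(XA^\omega,YB)$ gives $|XA^\omega|(a^f-1)\le\frac32|Y_3|$, that is,
\begin{equation}\label{size}
a^f\le1+\tfrac32Q|\xi|,\qquad
Q=\frac{\sigma}{\rho}\ \text{ if }\omega=0,\qquad Q=\frac{1-1/A}{1-1/B}\ \text{ if }\omega=1.
\end{equation}
If $a\ge17$ and $\rho>\sigma$, then $|B|,|\xi|\ge16$ and $Q<1.13$. Hence
\begin{equation}\label{size2}
a^f<2|\xi|\qquad\text{when $a\ge17$ and $\rho>\sigma$.}
\end{equation}

For $m$ prime to $b$, let $d(m)$ be the least $k\ge1$ with $b^k\equiv\pm1\bmod m$. For $m>2$, let $\beta(m)=\pm b^{d(m)}$, with the sign for which $\beta(m)\equiv1\bmod m$. Any integer $\pm b^k$ congruent to $1$ modulo $m$ is a power of $\beta(m)$. This applies to $B$ when $m\mid\rho$, and to $\xi$ when $m\mid XA$.

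Put $\delta=1$ for odd $a$ and $\delta=2^{\nu_2(B+1)-1}$ for even $a$. Then $\delta=1$ unless $a\equiv2$ and $B\equiv3\bmod4$. Define $\delta'$ in the same way from $b$ and $A$. The next lemma is a version of the divisibility argument of \cite{Be} and \cite[Lemma 1]{SS2}.

\begin{Lemma}
{\rm (a)} For each prime $p\mid a$ we have $\nu_p(g)=\nu_p(jA/\delta)$, and $g$ is an integer multiple of $d(\rho)|A|/\delta$.

{\rm (b)} $g\ge2|A|/(b+1)$.

{\rm (c)} If $a\equiv2\bmod4$, $a>2$ and $m\in\{a,\rho\}$, then $2(a/2)^i$ divides $g/d(m)$.

\noindent The corresponding statements for $f$ hold with the two bases interchanged.
\end{Lemma}

\begin{proof}
For $p\mid a$, \eqref{xi} gives $\nu_p(\xi-1)=\nu_p(B-1)+\nu_p(A)$. If $z\equiv1\bmod p$, then $\nu_p(z^{2k}-1)=\nu_p(z^2-1)+\nu_p(k)$. Apply this to both sides of $\xi^{2j}-1=B^{2g}-1$, noting that $\xi\equiv1\bmod4$ when $a$ is even. This gives the formula in (a). The rest of (a) follows because $d(\rho)$ divides both $j$ and $g$.

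For odd $a$, (b) follows from (a). For even $a$ we have $\nu_2(B+1)\le\nu_2(b^2-1)+\nu_2(j)-1$, so $\nu_2(g)\ge\nu_2(A)+2-\nu_2(b^2-1)$. Now (b) follows from $2^{\nu_2(b^2-1)}\le2(b+1)$, since the odd part of $A$ divides $g$.

In (c), part (a) shows that $(a/2)^i$ divides $g/d(m)$, and that $a^i$ does if $\delta=1$. If $\delta>1$, then $B\equiv3\bmod4$, so $\beta(m)\equiv3\bmod4$. As $\xi=\beta(m)^{g/d(m)}\equiv1\bmod4$, the exponent is even.
\end{proof}

Write $[m]_z=(z^m-1)/(z-1)$. If $z\equiv1\bmod D$, and $4\mid z-1$ in case $D$ is even, then
\begin{equation}\label{binom}
\frac{[m]_z}{m}=\sum_{k\ge1}\binom{m-1}{k-1}\frac{(z-1)^{k-1}}{k}\equiv1+\frac{(m-1)(z-1)}2 \bmod \frac{D^2}{\gcd(D,3)},
\end{equation}
because each term with $k\ge3$ is divisible by the modulus. An expansion of this kind is used for one family of equations in \cite{SS4}.

\begin{Lemma}
Suppose $a\ge17$ and $i=1$, and write $\xi=\beta(\rho)^n$. Then $n\ge a(a-1)$ if $4\nmid a$, and $n\ge a(a/2-1)$ if $4\mid a$.
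\end{Lemma}

\begin{proof}
Let $\beta=\beta(\rho)$ and $B=\beta^k$. If $k\ge2$, then $t\ge|[k]_\beta|\ge|\beta|-1\ge a-2$, whereas $t\le(a+1)/2$ by \eqref{t}. So $B=\beta$. By Lemma 3(a) and (c), $\delta=1$ and $n=la$ for an integer $l$. In particular $4\mid B-1$ if $a$ is even. By \eqref{xi},
$$[n]_B=\frac{\varepsilon A(1-\zeta)}{(1-A)B^\omega}.$$
Since $n\ge a$ and $|B|\ge a-1$, this shows $|\zeta|>a$, so $a^2\mid\zeta$. Then \eqref{binom} gives
\begin{equation}\label{l}
l\Bigl(1+\frac{(n-1)(B-1)}2\Bigr)\equiv\frac{\varepsilon A}{a}\bigl(1+A-\omega(B-1)\bigr)\bmod\frac{a^2}{\gcd(a,3)}.
\end{equation}
Hence $l\equiv\varepsilon A/a=\pm1$ modulo $a$ if $4\nmid a$, and modulo $a/2$ if $4\mid a$. It remains to exclude $l=1$.

Suppose $l=1$. Then $A=\varepsilon a$, and doubling \eqref{l} gives, for either value of $\varepsilon$,
$$B=1+2a+\kappa a^2/3,$$
where $\kappa$ is an integer, divisible by $3$ unless $3\mid a$. Thus $|B|\ge2a+1$, so $\rho>\sigma$, and \eqref{size2} gives $a^f<2|B|^a$. By Lemma 3(b), $f\ge2|B|/(a+1)$. The function $2z\log a/(a+1)-a\log z$ increases for $z\ge(a+1)^2$, and its value at $(a+1)^2$ is at least $2\log a-2>\log2$. Therefore $|B|<(a+1)^2$, and so $-3\le\kappa\le2$. Also $a^f<2(a+1)^{2a}<a^{2a+1}$, so $f\le2a$. Lemma 3(a) for $f$, with $i=1$, now gives
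$$\delta'\mid B,\qquad |B|\le\delta'f\le2a\delta'.$$
Hence $\delta'\ge2$. So $B$ is even, $a$ is odd, $\kappa\ne0$, and $a+\varepsilon=2\delta'w$ with $w$ odd. Reducing $3B$ modulo $\delta'$ shows that $\delta'\mid3-6\varepsilon+\kappa$.

If $\kappa=-3$, then $\delta'=2$ and $a^2-2a-1\le4a$, which is false. Otherwise $\kappa=\pm1$ or $\pm2$. Then $3\mid a$, $a\ge21$ and $\delta'\le8$, and $a^2/3-2a-1\le2a\delta'$ gives $a\le6\delta'+6$. But $w=1$ gives $a\le17$, $w=3$ contradicts $3\mid a$, and $w\ge5$ gives $a\ge10\delta'-1>6\delta'+6$.
\end{proof}

The next two lemmas do not refer to \eqref{eq}. In both, $E\ge2$, $\mu\ge1$, $n\ge1$, $\beta$, $U$, $V$ are integers and $H$ is a real number, with
\begin{equation}\label{hyp}
\begin{gathered}
|\beta|>1,\qquad \beta\equiv1\bmod E,\qquad (V,E)=1,\\
V\beta^n\equiv U\bmod E^\mu,\qquad \max(|U|,|V|)\le H.
\end{gathered}
\end{equation}
The rank argument below is Nesterenko's \cite{LMN}. Letting the order of the determinant exceed $\mu$ follows Laurent~\cite{La}.

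\begin{Lemma}
Assume \eqref{hyp}. Let $K,L,R,S$ be positive integers with $M=KL\ge6$, $L\le R\le n$ and $(R-L+1)S>(K-1)L$. Put $Z=R-1+n(S-1)$. Then
\begin{multline*}
\Bigl(M-K-\frac{\max(0,M-\mu)^2}{M}\Bigr)\log E\le2\log M+(K-1)\log\frac{1.121Z}{K}\\
+\frac13\sqrt{\frac{(L^2-1)RS}{M}}\,\bigl(R\log|\beta|+S\log H\bigr).
\end{multline*}
\end{Lemma}

\begin{proof}
Let $\theta=U/V$. To each pair of integers $(\lambda,\tau)$ with $0\le\lambda<R$ and $0\le\tau<S$ attach $z=\lambda+n\tau$ and $w=\beta^\lambda\theta^\tau$. The numbers $z$ are distinct and lie in $[0,Z]$, and $w\equiv\beta^z\bmod E^\mu$. Form the matrix with entries $\binom zk w^l$, with rows indexed by $(\lambda,\tau)$ and columns by $(k,l)$, where $0\le k<K$ and $0\le l<L$.

We first show that its rank is $M$. If not, some polynomial $\sum_{l\in I}P_l(z)w^l$ vanishes at all the points $(z,w)$, where $I$ is a nonempty subset of $\{0,\dots,L-1\}$ and each $P_l$ is nonzero of degree less than $K$. The polynomial
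$$\det\bigl(P_l(z+h)\beta^{hl}\bigr)_{0\le h<|I|,\ l\in I}$$
has degree at most $(K-1)L$ in $z$. It is not zero, since its top coefficient is a nonzero multiple of the Vandermonde determinant $\det(\beta^{hl})$. But it vanishes at $z=\lambda+n\tau$ whenever $\lambda\le R-L$, because the vector $(w^l)_{l\in I}$ is then in the kernel. This gives $(R-L+1)S$ zeros, which is too many. So we may choose $M$ rows with determinant $\Delta\ne0$.

Next we find a power of $E$ dividing $\Delta$. For integers $z\ge0$,
$$\binom zk\beta^{lz}=\beta^{lk}\sum_{m\ge k}\binom zm\binom mk(\beta^l-1)^{m-k}.$$
After column $(k,l)$ is multiplied by $E^k$, each row is therefore congruent modulo $E^\mu$ to $\sum_{m<\mu}\binom zmE^m\mathbf v_m$, where the integer vectors $\mathbf v_m$ do not depend on the row. Expand the determinant by linearity in the rows. A nonzero term uses each $\mathbf v_m$ at most once, so it is divisible by $E$ to the power
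$$\sum_{m=0}^{M-1}\min(m,\mu)\ge\tfrac12M(M-1)-\tfrac12\max(0,M-\mu)^2.$$
The column multipliers account for $M(K-1)/2$ of this. Hence $\Delta$ is divisible by a power of $E$ with exponent at least
\begin{equation}\label{low}
\tfrac12M(M-K)-\tfrac12\max(0,M-\mu)^2.
\end{equation}

Finally we bound $\Delta$ from above. Each of the $M!$ terms in its expansion is an integer times $\beta^{e_1}\theta^{e_2}$, where $e_1=\sum l\lambda$ and $e_2=\sum l\tau$. Put $G=\frac1{12}\sqrt{(L^2-1)MRS}$. By the Cauchy--Schwarz inequality,
\begin{align*}
\Bigl|e_1-\frac{L-1}2\sum\lambda\Bigr|&=\Bigl|\sum\Bigl(l-\frac{L-1}2\Bigr)\Bigl(\lambda-\frac{R-1}2\Bigr)\Bigr|\\
&\le\sqrt{\frac{M(L^2-1)}{12}\cdot\frac{SR^3}{12}}=RG.
\end{align*}
So $e_1$ varies by at most $2RG$, and in the same way $e_2$ varies by at most $2SG$. The number
$$\Delta'=\Delta\,\beta^{-\min e_1}U^{-\min e_2}V^{\max e_2}$$
is a nonzero integer. Since $\beta UV$ is prime to $E$, the quantity $\log|\Delta'|/\log E$ is at least \eqref{low}.

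By column operations we may replace $\binom zk$ by $T_k(z)/k!$, where $T_k$ is the monic Chebyshev polynomial of degree $k$ for $[0,Z]$. On that interval $|T_k|\le2(Z/4)^k$. Thus
$$|\Delta'|\le M!\,2^M\,|\beta|^{2RG}H^{2SG}\prod_{k<K}\Bigl(\frac{(Z/4)^k}{k!}\Bigr)^L.$$
We have $M!\,2^M\le M^M$ for $M\ge6$. By induction, $\log k!\ge k\log(k+1)-k$ and $\sum_{k<K}k\log(k+1)\ge\binom K2(\log K-\frac12)$, so $\sum_{k<K}\log k!\ge\binom K2(\log K-\frac32)$. Since $\exp(3/2)/4<1.121$, the lemma follows on comparing the two bounds for $\log|\Delta'|$ and dividing by $M/2$.
\end{proof}

\begin{Lemma}
Assume \eqref{hyp} and $E^\mu\ge|\beta|^n/H$. Let $(E_0,n_0,C)$ be one of
$$(6,480,64),\qquad(9,240,38),\qquad(16,180,19),\qquad(17,180,18).$$
If $E\ge E_0$, then $n<\max(n_0,\,C\log H)$.
\end{Lemma}

\begin{proof}
Suppose $n\ge n_0$ and $\log H\le n/C$. Take $L,T,\psi,K_0$ from the following table.
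\begin{center}
\begin{tabular}{c|cccc|cc}
$E_0$&$L$&$T$&$\psi$&$K_0$&left side of \eqref{num}&right side of \eqref{num}\\ \hline
6&6&10&4.91&88&$>6.07$&$<5.95$\\
9&5&8&4.13&55&$>5.62$&$<5.57$\\
16&4&6&3.33&53&$>5.07$&$<5.03$\\
17&4&6&3.33&53&$>5.19$&$<5.13$
\end{tabular}
\end{center}
Put $q=\log|\beta|/\log E$. Since $|\beta|\ge E-1$, we have
$$q\ge q_0=\frac{\log(E_0-1)}{\log E_0},\qquad \mu\ge\mu_0=nq\Bigl(1-\frac1{C\log(E_0-1)}\Bigr).$$
Choose
$$K=\Bigl\lfloor\frac{5\mu_0}{4L}\Bigr\rfloor,\qquad S=\lceil Tq\rceil,\qquad R=L+\Bigl\lfloor\frac{(K-1)L}{S}\Bigr\rfloor.$$
Then
$$\frac K{nq}\ge\frac5{4L}\Bigl(1-\frac1{C\log(E_0-1)}\Bigr)-\frac1{n_0q_0}\ge\frac1\psi,$$
which gives $K\ge K_0$. Also $R\le L+5n/(4T)\le n/4$, so Lemma 5 applies. With $\eta=1+T\psi/n_0$ we have
\begin{gather*}
M-\mu\le\frac M5,\qquad \frac{RS}M\le1+\frac{S-1}K\le\eta,\qquad \frac ZK\le\psi\Bigl(T+\frac1{4q_0}\Bigr),\\
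\frac{R\log|\beta|}K\le\frac{\eta L}T\log E,\qquad \frac{S\log H}K\le\frac\psi C\Bigl(T+\frac1{q_0}\Bigr).
\end{gather*}
Put $\gamma=\frac13\sqrt{(L^2-1)\eta}$. Dividing the inequality of Lemma 5 by $K$, we get
\begin{multline}\label{num}
\Bigl(\frac{24L}{25}-1-\frac{\gamma\eta L}T\Bigr)\log E\le\frac{2\log(K_0L)}{K_0}\\
+\log\Bigl(1.121\,\psi\Bigl(T+\frac1{4q_0}\Bigr)\Bigr)+\frac{\gamma\psi}C\Bigl(T+\frac1{q_0}\Bigr).
\end{multline}
The last two columns of the table show that this is false for $E\ge E_0$.
\end{proof}

We return to the three solutions, and from now on put
$$H=(\rho+1)(|A|+1).$$
By \eqref{t}, $H\le(|A|+1)^2$ when $\rho<\sigma$.

\begin{Lemma}
Let $(E_0,n_0,C)$ be as in Lemma 6, and let $E\ge E_0$ be a power of $a$ dividing $XA$. If $\xi=\beta^n$ for an integer $\beta\equiv1\bmod E$, then $n<\max(n_0,\,C\log H)$.
\end{Lemma}

\begin{proof}
Take $U=c$ and $V=YB^\omega$, so that $V\beta^n=Y_3\equiv U\bmod X_3$. We have $c\le\rho|A|+\sigma\le H$ and $|V|\le\sigma|B|\le\rho|A-1|+\sigma\le H$. Since $|\xi|\ge5$,
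$$\tfrac32|X_3|\ge|X_3-XA|=|V||\xi-1|\ge\tfrac32|\xi|.$$
Let $E^\mu$ be the largest power of $E$ dividing $|X_3|/r$, which is a power of $a$. As $a\nmid r$, we have $rE\le|XA|\le H$. So $E^\mu>|X_3|/(rE)\ge|\xi|/H$, and Lemma 6 applies.
\end{proof}

\begin{Lemma}
$\max(a,b)\le15$.
\end{Lemma}

\begin{proof}
Otherwise we may take $a\ge17$, since $16$ is a perfect power. Let $\beta=\beta(\rho)$, $\xi=\beta^n$ and $B=\beta^k$.

We first exclude $(a,i,n)=(18,2,162)$. Here $(\xi-1)/(B-1)=[n]_\beta/[k]_\beta$, so \eqref{xi} and \eqref{binom} with $D=9$ give $n/(kA)\equiv\varepsilon\bmod9$. Thus $2k\equiv\pm1\bmod 9$, so $k\ge4$. Then $t\ge|[k]_\beta|\ge(17^4-1)/18>|A-1|$, contrary to \eqref{t}.

Put $J=(a+1)/2$ for odd $a$ and $J=1$ for even $a$. Lemma 3 gives $f\ge|B|/J$, since $b$ is odd when $a$ is even. Lemmas 3 and 4 give the bounds on $n$, $|A|$ and $J$ in the table below. For the last row, note that $n\ge a^i$ if $4\mid a$, and that otherwise $2(a/2)^i\mid n$ and $a\le(a/2)^{4/3}$.
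\begin{center}
\begin{tabular}{l|ccc|cc}
&$n\ge$&$|A|\le$&$J\le$&$H_1(n)<$&$\exp(n/18)>$\\ \hline
$a$ odd, $i=1$&272&$n/16$&$(n/16+1)/2$&$4.7\cdot10^5$&$3.6\cdot10^6$\\
$a$ even, $i=1$&180&$n/9$&1&$1.1\cdot10^4$&$2.2\cdot10^4$\\
$a$ odd, $i\ge2$&289&$n$&$(\sqrt n+1)/2$&$8.2\cdot10^6$&$9.3\cdot10^6$\\
$a$ even, $i\ge2$&242&$(n/2)^{4/3}$&1&$4.8\cdot10^5$&$6.8\cdot10^5$
\end{tabular}
\end{center}
In every row $n\ge180$, so Lemma 7 with $E=a$ gives $\exp(n/18)<H$.

If $\rho>\sigma$, then \eqref{size2} gives $a^f<|B|^{n+1}$, so
$$\frac{|B|}{\log|B|}<\Theta,\qquad\text{where }\Theta=\frac{(n+1)J}{\log17}.$$
Since $\log z<z^{1/3}$ for $z\ge100$, and $\Theta^{3/2}>100$, it follows that $|B|<\Theta^{3/2}$. Also $\rho\le|B|+1$. So, whichever of $\rho$ and $\sigma$ is larger,
$$H\le(|A|+1)\max\bigl(|A|+1,\ \Theta^{3/2}+2\bigr).$$
Let $H_1(n)$ be the result of putting the tabulated bounds for $|A|$ and $J$ into the right side. The last two columns are evaluated at the least $n$ in each row, and show $H_1(n)<\exp(n/18)$ there. This persists for larger $n$, because $H_1(n)/n^4$ decreases and $\exp(n/18)/n^4$ increases. We have a contradiction.
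\end{proof}

\begin{proof}[Proof of Theorem 1]
By Lemmas 8 and 1(b), $\max(a,b)\le15$ and $\max(r,s)>100$. Interchanging the bases if necessary, take $\sigma>\rho$. Then
$$\sigma\ge202,\qquad|A|\ge201,\qquad|B|\le|A|+1,\qquad H\le(|A|+1)^2.$$
We will often use the following consequences of \eqref{t}: $b\mid A-1$, $a\mid B-1$, $r\le(|B|+1)/a$, $s\le|A-1|/(tb)$, and $t$ is even if $ab$ is odd.

Choose $E$ from the next table, and put $n=g/d(E)$, so that $\xi=\beta(E)^n$. Lemma 7 gives
\begin{equation}\label{up}
n<\max(n_0,\,C\log H)\le\max\bigl(n_0,\,2C\log(|A|+1)\bigr).
\end{equation}
\begin{center}
\begin{tabular}{c|c|c|c|l}
$a$&$E$&$(n_0,C)$&$n\ge$&remaining $|A|$\\ \hline
2&16&$(180,19)$&$|A|/8$&256, 512, 1024, 2048\\
3&9&$(240,38)$&$|A|/3$&243, 729\\
5&25&$(180,18)$&$|A|/5$&625\\
6&6&$(480,64)$&$|A|/4$&216, 1296\\
7&7&$(480,64)$&$|A|$&343\\
10, 14&$a$&$(240,38)$&$2(a/2)^i$&1000\\
11, 12, 13, 15&$a$&$(240,38)$&$|A|$&225
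\end{tabular}
\end{center}
The lower bounds on $n$ arise as follows. For $a>2$, Lemma 3(a) and $d(a^2)\mid a\,d(a)$ show that
\begin{equation}\label{mult}
n\ \text{ is an integer multiple of }\ \frac aE\cdot\frac{d(\rho)}{d(a)}\cdot\frac{|A|}\delta.
\end{equation}
For $a=6$, $B$ is a power of $-5$, $7$, $-11$ or $13$, so $\delta\le4$. For $a=10$ and $14$ we use Lemma 3(c). For $a=2$, $\beta(16)$ is one of $3^4$, $5^4$, $7^2$, $11^4$, $13^4$, $-15$. Each of these is $17$ modulo $32$, so \eqref{xi} gives
\begin{equation}\label{two}
\nu_2(n)=\nu_2(\rho A)-4.
\end{equation}
The last column lists all $|A|\ge201$ for which the lower bound is compatible with \eqref{up}. We take these values in turn.

\smallskip
{\it $|A|=216$ or $1000$.} For $216$ we have $r,s\le43$. For $1000$ we have $r\le100$, and $s>100$ forces $A=-1000$ and $b=7$, so $B=-49$. Then $\delta=8$ and $\nu_2(g)=1$, so $n=g/2$ is odd, contrary to Lemma 3(c).

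\smallskip
{\it $|A|=225$ or $343$.} Here $r\le49$, and $s>100$ forces $b=2$, $t=1$, and $A=-225$ or $343$. Then $(B,\rho)=(16,15)$ or $(8,7)$, respectively. By \eqref{up}, $n<312$ or $n<508$, so $n=|A|$ by \eqref{mult}. Thus $g=900$ or $1029$.

\smallskip
{\it $|A|=625$.} Here $b\in\{2,3,6,12,13\}$. If $r>100$, then $|B|=512$, which is not $\pm1$ modulo $5$. So $s>100$, and $(A,b,t)=(625,3,2)$, $(625,6,1)$ or $(-625,2,1)$. As $n<232$, \eqref{mult} gives $n=125$ and $d(\rho)=d(5)$. So $\rho$ divides $\beta(5)-1$, where $\beta(5)=-9$, $6$ or $-4$. Since $\sigma$ is even, $\rho=5$. Hence $(B,g)=(-9,1250)$, $(6,625)$ or $(-4,1250)$, respectively.

\smallskip
{\it $|A|=1296$.} Since $1297$ is prime, $A=1296$ and $b=5$ or $7$. As $n<918$, \eqref{mult} gives $\delta>1$ and $d(\rho)\le2$. Then $j$ is odd, so $d(\rho)=1$ and $\rho=6$. Now $s>100$ forces $t=1$, so $B=-5$ or $7$, and \eqref{up} gives $n<584$. For $B=-5$ we have $\delta=2$ and $n\ge648$. So $B=7$ and $g=n=324$.

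\smallskip
{\it $|A|=243$.} Here $r\le81$, and $s>100$ forces $A=243$, $b=2$, $t=1$. So $B=(-2)^j$ with $j\le7$, $j\ne5$, and $\rho=|B-1|$. We have $d(\rho)=1$ for $j\le2$ and $d(\rho)=j$ otherwise. Since $81d(\rho)\mid n$ and $n<418$, we get $j\le4$. For $j=4$, \eqref{up} gives $n<315$, which is impossible. For $j=3$ it gives $n<297$, so $(B,g)=(-8,729)$. For $j\le2$ it gives $n<262$, while $\nu_3(g)=5$ by Lemma 3(a). So in that case $B\in\{-2,4\}$ and $g\in\{243,486\}$.

\smallskip
{\it $|A|=729$.} As $n<502$, \eqref{mult} gives $d(\rho)\le2$. So $\rho\le b^2+1$ and $r\le100$. Now $s>100$ forces $A=-729$, $b=2$, $t=1$. Hence $\rho=3$ and $B\in\{-2,4\}$. By \eqref{up}, $n<304$, so $n=243$ and $g=729$.

\smallskip
{\it $|A|=1024$ or $2048$, with $b=3$.} Here $n=g/4<290$, and $128\mid n$ by \eqref{two}. So $g$ is a power of $2$. As $d(\rho)$ divides both $g$ and $j\le6$, it is $1$, $2$ or $4$, and $\rho\le82$. Now \eqref{up} gives $n<229$. So $n=128$, $g=512$, $A=1024$ and $\rho\equiv2\bmod4$. Since $r\le41$, we have $s>100$ and $t=1$. Thus $B=1\pm\rho$, which leaves $B\in\{3,-9,-81\}$.

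\smallskip
{\it The other cases with $a=2$.} Since $2047=23\cdot89$ and $2049=3\cdot683$, we have $|A|\le1024$, so $n<264$. The possible $(A,b)$ are $(256,3)$, $(256,5)$, $(256,15)$, $(512,7)$, $(-512,3)$, $(1024,11)$ and $(-1024,5)$, and each has $s\le93$. So $r>100$, whence $\rho\ge202$, $|B|\ge201$, and $Q<5.1$ in \eqref{size}. Since $\sigma>2^7+1$, Lemma 3(a) gives $f\ge8|B|$. Therefore
$$8|B|\le f<3+264\log_2|\beta(16)|.$$
This is false for each $b$ once $|B|\ge201$. The closest case is $|B|=243$, where the outer members are $1944$ and less than $1677$.

\smallskip
Sixteen triples $(A,B,g)$ remain. By \eqref{xi}, the number $F_\omega=\log_a|\zeta-1|$ is given by
$$F_\omega=\log_a\frac{|\xi-1|\,|A-1|\,|B|^\omega}{|A|\,|B-1|},\qquad|\xi|=b^g.$$
Its values to two decimal places are as follows.
\begin{center}
\begin{tabular}{rrr|rr||rrr|rr}
$A$&$B$&$g$&$F_0$&$F_1$&$A$&$B$&$g$&$F_0$&$F_1$\\ \hline
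$-225$&16&900&229.36&230.39&243&$-2$&486&305.63&306.26\\
343&8&1029&365.54&366.60&243&4&486&305.63&306.89\\
625&$-9$&1250&851.83&853.19&243&$-8$&729&457.94&459.84\\
625&6&625&694.80&695.91&$-729$&$-2$&729&458.95&459.58\\
$-625$&$-4$&1250&537.35&538.21&$-729$&4&729&458.95&460.21\\
1296&7&324&350.87&351.96&1024&3&512&810.50&812.08\\
243&$-2$&243&152.31&152.94&1024&$-9$&512&808.18&811.35\\
243&4&243&152.31&153.57&1024&$-81$&512&805.14&811.48
\end{tabular}
\end{center}
Since $|\zeta|$ is a power of $a$ and $F_\omega>100$, the number $F_\omega$ must be within $10^{-10}$ of an integer. None of the entries is. This contradicts our standing assumption. So a reduced equation with $a>b$ and three solutions is one of the first six in \eqref{list}.

Next we check that \eqref{sols} contains all solutions of these six equations. Replace $(r,s)=(1,1)$ by $(3,2)$ when $c=5$, by $(3,1)$ when $c=13$, and by $(1,2)$ in the other four cases. Each new equation inherits two solutions from \eqref{sols}, and has no others by Lemma 1(b). So any further solution of the original equation has $x=1$ or $y=1$, and inspection shows that there is none.

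Finally, take any equation with three solutions. Its reduced form is one of the six. So one of its terms has the form $p^m(p^k)^x$ with $p=3$ or $5$, and the other has the form $2^{m'}(2^{k'})^y$. Any three solutions in a line of \eqref{sols} include one in which $p$ has exponent $1$, so $(m,k)=(0,1)$. The only triples of exponents of $2$ which avoid $1$ are $\{2,3,5\}$ for $c=5$ and $\{2,4,8\}$ for $c=13$. Apart from $(m',k')=(0,1)$, the first allows only $(1,1)$, and the second only $(1,1)$ and $(0,2)$. These give the last three cases in \eqref{list}, each with exactly three solutions.
\end{proof}

\section{$(u,v)$ fixed, with $\gcd(ra,sb)=1$ and $\min(x,y)>0$}

\begin{Theorem}
Let $a,b>1$ and $c,r,s>0$ be integers with $(ra,sb)=1$. Then each of the equations
$$ra^x-sb^y=c,\qquad ra^x+sb^y=c$$
has at most two solutions in positive integers $(x,y)$.
\end{Theorem}

\begin{proof}
By Theorem 1, three solutions would all come from one line of \eqref{sols}. No line has three solutions with the same signs.
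\end{proof}

The lines with $c=1$ and $c=11$ show that both bounds are attained.

As observed in \cite[Section 3]{SS2}, three solutions of Pillai's equation correspond to a solution of the Goormaghtigh equation
\begin{equation}\label{goo}
\frac{A^m-1}{A-1}=\frac{B^n-1}{B-1},\qquad 1<A<B,\quad m,n>1.
\end{equation}
We need only the easy direction. Put $t=\gcd(A-1,B-1)$, $R=(B-1)/t$ and $S=(A-1)/t$. If \eqref{goo} holds, then
\begin{equation}\label{RS}
RA^x-SB^y=R-S
\end{equation}
has the solutions $(0,0)$, $(1,1)$ and $(m,n)$.

\begin{CorollaryThmTwo}
Let $A$ be a power of $a$ and $B$ a power of $b$. If $a\mid B-1$ and $b\mid A-1$, then \eqref{goo} has no solution.
\end{CorollaryThmTwo}

\begin{proof}
Since $(ab,t)=1$, we can write $R=ra$ and $S=sb$, and $(ra,sb)=1$. The three solutions of \eqref{RS} would give three solutions of $ra^x-sb^y=R-S$ in positive integers.
\end{proof}

Remark: Neither hypothesis of Theorem 1 can be dropped, since infinitely many cases with three solutions then appear (see \cite{SS2} and \cite{SS3}). Moreover, if $(A,B)=1$ then \eqref{RS} has $(RA,SB)=1$, and multiplying \eqref{RS} by $AB$ makes all exponents positive at the cost of coprimality. So a complete description of the cases with $N>2$ under either hypothesis alone would solve \eqref{goo} for coprime $A$ and $B$. That problem remains open.

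\end{document}
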